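\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Counting binary X-rays by tournament score sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The X-ray of a permutation records how many ones its matrix has on each
  antidiagonal; it is binary if no antidiagonal holds more than one. In
  2005 Bebeacua, Mansour, Postnikov and Severini conjectured that every
  tournament score sequence comes from a binary X-ray. We prove this for
  all $C$-arc-connected tournaments, where $C$ is an absolute constant. As
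  a corollary, the conjectured number of binary X-rays is correct up to a
  constant factor: there are $\Theta(4^n/n^{5/2})$ of them. We also deduce
  that every score sequence can be realized with a bounded number of
  errors.
\end{abstract}

\section{Introduction}

In 2005 Bebeacua, Mansour, Postnikov and Severini~\cite{BMPS} asked what
one sees when looking through a permutation matrix along its
antidiagonals. The \emph{X-ray} of a permutation $\pi$ of
$\{0,\dots,n-1\}$ may be identified with the multiset of the $n$ sums
$i+\pi(i)$. It is \emph{binary} if these sums are distinct. For instance,
the permutations $012$, $120$ and $021$ have the X-rays
\[
  \{0,2,4\},\quad \{1,2,3\}\quad\text{and}\quad\{0,3,3\}.
\]
The first two are the only binary X-rays for $n=3$. Subtracting $(0,1,2)$
from them gives $(0,1,2)$ and $(1,1,1)$. These are the two \emph{score
  sequences} of length 3, that is, the sorted lists of out-degrees of the
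tournaments on 3 vertices. The connection rests on the following theorem.

\begin{theorem}[Landau~\cite{Landau}]
  A nondecreasing sequence of integers $(s_0,\dots,s_{n-1})$ is a score
  sequence precisely when $s_0+\dots+s_{k-1}\geq\binom k2$ for
  $1\leq k\leq n$, with equality for $k=n$.
\end{theorem}

Write $S_n$ for the set of score sequences of length $n$ and $X_n$ for the
set of binary X-rays of size $n$. If $t_0<\dots<t_{n-1}$ is a binary X-ray,
then $t_0+\dots+t_{k-1}\geq 2\binom k2$, since $k$ different rows and $k$
different columns are involved. Thus $s_i=t_i-i$ defines an injection
$X_n\to S_n$.

\begin{conjecture}[Bebeacua, Mansour, Postnikov and Severini~\cite{BMPS}]
  \label{conj}
  For every $s\in S_n$ the set $\{s_i+i: 0\leq i<n\}$ is an X-ray.
  Equivalently, $|X_n|=|S_n|$.
\end{conjecture}

The numbers $1,1,2,4,9,22,59,167,\dots$ on the right-hand side (A000571 in
the OEIS) are now well understood. Winston and Kleitman~\cite{WK} and Kim
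and Pittel~\cite{KP} showed that $|S_n|=\Theta(4^n/n^{5/2})$. Claesson,
Dukes, Frankl\'in and Stef\'ansson~\cite{CDFS} found the generating
function, from which Kolesnik~\cite{Kolesnik} derived the exact
asymptotics. For the left-hand side, as far as we know, not even the
exponential growth rate had been determined.

Related questions are older. In 1952 Hall~\cite{Hall} showed that, modulo
$n$, the only constraint on the sums $i+\pi(i)$ is their total. Over the
integers the inequalities above do not suffice if repetitions are allowed:
$\{3,3,3,7,7,7\}$ is not an X-ray. In fact, recognizing X-rays is
NP-complete~\cite{YHL}. The binary case has been studied by
Nordh~\cite{Nordh} in the language of Skolem sets, by Brunetti, Del Lungo,
Gritzmann and de Vries~\cite{BDGV} in discrete tomography, and by Brualdi
and Fritscher~\cite{BF}. Recently Davis and Schroeder~\cite{DS}, who report
that the conjecture has been checked for $n\leq 12$, related it to
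decompositions into transitive tournaments, and Li, Liu and Yao~\cite{LLY}
treated its relaxation to doubly stochastic matrices.

We call $s\in S_n$ \emph{$C$-strong} if
\[
  s_0+\dots+s_{k-1}\geq\binom k2+C\quad\text{for } 1\leq k<n.
\]
For a tournament with score sequence $s$ this says that at least $C$ arcs
leave every nonempty proper set of vertices; that is, the tournament is
$C$-arc-connected. Conjecture~\ref{conj} reduces to $1$-strong sequences by
taking block diagonal matrices. Our main result (Theorem~\ref{main}) is
that it holds for $C$-strong sequences, where $C$ does not depend on $n$.
We will deduce (in Corollary~\ref{count}) that
\[
  |S_{n-4C-2}|\leq|X_n|\leq|S_n|,
  \quad\text{and hence}\quad |X_n|=\Theta\bigl(4^n/n^{5/2}\bigr).
\]
Moreover, for an arbitrary score sequence, some X-ray contains all but
$4C+2$ of the numbers $s_i+i$; see Corollary~\ref{defect}. Our constant $C$
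is large, and we do not settle the case $C=1$.

\section{The main theorem and its hypergraph}

\begin{theorem}\label{main}
  There is a positive integer $C$ such that, for every $n$ and every
  $C$-strong $s\in S_n$, the set $T=\{s_i+i:0\leq i<n\}$ is the X-ray of a
  permutation.
\end{theorem}

Fix such an $s$, with $n\geq2$. We put two \emph{slots} at each
\emph{position} $0,\dots,n-1$, and often use the same letter for a slot and
its position. The members of $T$ are called \emph{sums}; slots and sums are
\emph{elements}. An \emph{edge} is a triple $\{x,y,t\}$ of two different
slots and a sum with $x+y=t$. Two elements lie in at most two common edges.
A set of elements is \emph{matchable} if it can be partitioned into edges.

It suffices to show that the set of all elements is matchable. Indeed, the
edges of a partition form a $2$-regular multigraph on the positions, and
orienting its cycles gives a permutation with X-ray $T$. As an example, for
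$s=(1,2,2,2,3)$ we have $T=\{1,3,4,5,7\}$. The pairs $01$, $12$, $04$,
$23$, $34$ have these sums and give the permutation $12340$.

We will first solve a continuous version of this problem. Let
$I=[-\frac12,n-\frac12]$. The \emph{midpoint} of a sum $t$ is $t/2$, and
its \emph{cell} is $[t/2-\frac14,t/2+\frac14]$. Let $\tau$ equal $2$ on the
cells and $0$ elsewhere, so that each cell has mass $1$. With
$x_+=\max(x,0)$, define
\[
  \Phi(z)=\int_I (z-y)_+\bigl(2-2\tau(y)\bigr)\,dy.
\]
Then $|\Phi''|\leq2$, and $\Phi$ and $\Phi'$ vanish at both ends of $I$.

\begin{lemma}\label{potential}
  For $z\in I$ we have
  $\Phi(z)\geq\min\bigl(C,\frac12\dist(z,\partial I)^2\bigr)$.
\end{lemma}

\begin{proof}
  Translate $I$ to $[0,n]$ and let $y=\int_0^z\tau$. Then
  $\Phi(z)=(z-y)^2+E(y)$, where $E(y)=2\int_0^z v\tau(v)\,dv-y^2$. At an
  integer $k$ we have $E(k)=s_0+\dots+s_{k-1}-\binom k2$, and between
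  integers $E''=-1$. Thus $E(y)\geq C$ if $1\leq y\leq n-1$. If $y<1$, then
  $E(y)\geq Cy\geq y^2$ and so $\Phi(z)\geq z^2/2$. The case $y>n-1$ is
  symmetric.
\end{proof}

A \emph{plan} is a finite measure on pairs $(z,d)$ with $d\geq0$. We think
of $(z,d)$ as an edge with midpoint $z$ and endpoints $z\pm d$. The
\emph{midpoint density} of a plan is the density of $z$, and its
\emph{endpoint density} is the sum of the densities of $z-d$ and $z+d$. Its
\emph{profile} $\Psi(v)$ is the integral of $(d-|v-z|)_+$. Note that
$\Psi''$ is the endpoint density minus twice the midpoint density.

The proof goes as follows. We cut $I$ into pieces and find a plan with
midpoint density $\tau$ and endpoint density $2$ whose behavior across the
cuts is explicit. We round the plan to a set of disjoint edges that covers
most elements. In each piece the few remaining elements are then taken care
of by a set reserved in advance. This last step is an instance of the
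absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. The idea
of arranging small absorbers along a sparse network is due to
Montgomery~\cite{Montgomery}; our construction also draws on the zero-sum
absorbers of M\"uyesser and Pokrovskiy~\cite{MP} and the linear-size
absorbers of Delcourt and Postle~\cite{DP2}.

We need four results from the literature. For a subset of $\RR$ we write
$|\cdot|$ for Lebesgue measure. Given weights on the edges of a hypergraph,
the \emph{load} of an element is the total weight of the edges containing
it.

\begin{theorem}\label{tools}\leavevmode
  \begin{enumerate}
  \item[\textup{(a)}] \textup{(Ruzsa~\cite{Ruzsa})} If $Z\subset\RR$ is
    compact and nonempty, then $|Z+Z|\geq\min(3|Z|,\,|Z|+\diam Z)$.
  \item[\textup{(b)}] \textup{(Valiant~\cite{Valiant})} There is an acyclic
    digraph with $N$ sources, $N$ sinks and $O(N)$ arcs in which, for every
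    $j$, any $j$ sources are joined to any $j$ sinks by $j$ disjoint paths.
  \item[\textup{(c)}] \textup{(Beck and Fiala~\cite{BeckFiala})} Real
    weights on the edges of a $3$-uniform hypergraph can each be rounded up
    or down to an integer so that no load changes by more than $3$.
  \item[\textup{(d)}] \textup{(Delcourt and Postle~\cite{DP})} There are
    $a>0$ and $D_0$ such that the following holds for $D\geq D_0$. Consider
    a $3$-uniform multihypergraph in which each edge has exactly one vertex
    in a set $V$, and any two vertices lie in at most $\sqrt D$ edges. If
    the vertices in $V$ have degree at least $(1+D^{-a})D$ and the others
    have degree at most $D$, then some set of disjoint edges covers $V$.
  \end{enumerate}
\end{theorem}

\section{Proof of the main result}

We begin with two lemmas that produce plans.

\begin{lemma}\label{growth}
  For every $\epsilon>0$ there is an $M$ with the following property. Let
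  $W$ be a compact interval, $\psi:W\to W$ a measure-preserving map, and
  $u>0$. Let $r\geq0$ be continuous and $\rho$ measurable on $W$, with
  \[
    \rho\bigl(\tfrac{x+y}2\bigr)\leq r(x)+r(y)+u,\quad
    \int_W(r\circ\psi-\rho)_+\leq u|W|,\quad
    |\{r\leq u\}|\geq\epsilon|W|.
  \]
  If $\{r\leq u\}$ has points on both sides of $z$ at distance at least
  $\epsilon|W|$, then $\rho(z)\leq Mu$.
\end{lemma}

\begin{proof}
  Assume $|W|=1$, and let $Z=\{r\leq v\}$ for some $v\geq u$. On
  $\frac12(Z+Z)$ we have $\rho\leq2v+u$. Outside a set of measure
  $\epsilon/8$ we have $r\circ\psi\leq\rho+8u/\epsilon$. With
  $v'=2v+u+8u/\epsilon$, Theorem~\ref{tools}(a) therefore gives
  \[
    |\{r\leq v'\}|\geq|Z|+\tfrac12\min\bigl(|Z|,\,\diam Z-|Z|\bigr)
    -\epsilon/8.
  \]
  Start from $v=u$ and iterate. As long as $\diam Z-|Z|\geq\epsilon/2$ the
  measure grows by at least $\epsilon/8$, so within $8/\epsilon$ steps we
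  have $\diam Z-|Z|<\epsilon/2$. Then $z-d$ and $z+d$ both lie in $Z$ for
  some $d\in[0,\epsilon]$, and $\rho(z)\leq2v+u$.
\end{proof}

For $c=2$ the next lemma is essentially dual to the one-dimensional case of
an inequality of van Hintum, Spink and Tiba~\cite{HST}, and the map $\psi$
below is the usual way of proving that case. What we need in addition is
the absolute margin $\delta_0$.

\begin{lemma}\label{plan}
  There is a $\delta_0>0$ with the following property. Let $J$ be a compact
  interval, and let $c$ and $\theta$ be measurable on $J$ with
  $2-\delta_0\leq c\leq2$ and $0\leq\theta\leq2$. Suppose that
  $c-2\theta=F''$, where $F\geq0$, and $F=F'=0$ at both ends of $J$. Then
  there is a plan on $J$ with midpoint density $\theta$ and endpoint
  density $c$.
\end{lemma}

\begin{proof}
  All implied constants in this proof are absolute. The plans with
  endpoints in $J$ and midpoint density $\theta$ form a weakly compact
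  convex set. By the Hahn--Banach theorem it thus suffices to prove
  $\int\hat f\theta\leq\int fc$ for every continuous $f$ on $J$, where
  $\hat f(z)=\min_d\bigl(f(z-d)+f(z+d)\bigr)$.

  Let $g$ be the greatest convex minorant of $f$. Put $r=f-g\geq0$ and
  $\rho=\hat f-2g\geq0$. We call the components $(a,b)$ of $\{r>0\}$
  \emph{arches}; on an arch $g$ is linear, and $r(a)=r(b)=0$. Let
  $\psi(z)=2z-a$ on the left half of an arch, $\psi(z)=2z-b$ on its right
  half, and $\psi(z)=z$ outside the arches. Then $\psi$ preserves measure
  and $\rho\leq r\circ\psi$. The function $\Delta=2r\circ\psi-\theta\rho$
  satisfies
  \begin{equation}\label{defects}
    \Delta\geq(2-\theta)\,r\circ\psi\quad\text{and}\quad
    \Delta\geq r\circ\psi-\rho.
  \end{equation}
  Integration by parts gives $\int g(c-2\theta)=\int F\,dg'$, and so
  \[
    \int fc-\int\hat f\theta\;\geq\;\int\Delta+\int F\,dg'-\delta_0\int r.
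  \]
  It remains to show that $\int r=O(\int\Delta+\int F\,dg')$.

  Call an arch $P$ \emph{light} if $\int_P(2-\theta)\geq|P|/10$, and
  \emph{heavy} otherwise. Let $P$ be light and let $v$ be any number
  exceeding the mean of $\Delta$ on $P$. We have $2-\theta\geq1/20$ on a
  subset of measure $|P|/40$. By \eqref{defects} and Markov's inequality,
  $r=O(v)$ on a subset of measure $|P|/80$. Lemma~\ref{growth} now gives
  $\rho=O(v)$ on the middle half $P'$ of $P$. Since $\psi$ stretches $P'$
  onto $P$,
  \begin{equation}\label{light}
    \int_Pr=2\int_{P'}r\circ\psi\leq2\int_{P'}(\rho+\Delta)
    =O\Bigl(\int_P\Delta\Bigr).
  \end{equation}
  On the light arches we now redefine $\psi$ to be the identity and
  $\Delta$ to be $2r$. Then \eqref{defects} still holds, and by
  \eqref{light} the integral of $\Delta$ grows by at most a constant
  factor. Let $\mu$ be the measure $\Delta\,dz+F\,dg'$.

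  Extend $F$ by zero. From $F\geq0$ and $F''\leq2$ we get $F'^2\leq4F$, so
  $w=\sqrt F$ is $1$-Lipschitz. We also have
  \begin{equation}\label{curvature}
    F''\leq-2+2(2-\theta).
  \end{equation}
  Let $z$ lie in a heavy arch of length $l$, and write $w_0=w(z)$. Moving a
  distance $l/2$ within the arch, \eqref{curvature} gives
  $0\leq w_0^2+w_0l-l^2/4+l^2/10$. Hence $w_0\geq l/10$, and $w$ varies by
  a factor of at most $11$ on each heavy arch.

  Let $W_0=[z-0.9w_0,\,z+0.9w_0]\subset J$. We claim that
  $\int_{W_0}(2-\theta)\geq w_0/10$. Suppose not, and assume by symmetry
  that $F'(z)\leq0$. At the right end of $W_0$, \eqref{curvature} then
  gives $F'\leq-1.6w_0$ and $F\leq0.37w_0^2$, contradicting $F'^2\leq4F$.

  Let $W$ be the closure of the union of $W_0$ and the heavy arches meeting
  it. Then $\psi$ preserves $W$, we have $|W|\leq40w_0$, and
  $w_0/110\leq w\leq21w_0$ on $W$. Take any $v>\mu(W)/w_0$. For $x,y\in W$,
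  \[
    g(x)+g(y)-2g\bigl(\tfrac{x+y}2\bigr)\leq|W|\int_Wdg'=O(v).
  \]
  As for light arches, the claim shows that $r=O(v)$ on a fixed proportion
  of $W$. The interval $[z+0.4w_0,\,z+0.9w_0]$ either meets a heavy arch,
  at whose right end $r=0$, or has $r\leq\Delta$ throughout. In both cases
  $r=O(v)$ at some point of $W$ at least $0.4w_0$ to the right of $z$. The
  same holds on the left. Lemma~\ref{growth} yields
  $\rho(z)=O(\mu(W)/w_0)$.

  A point $y$ lies in $W$ only if $|y-z|=O(w(y))$ and
  $w_0\geq w(y)/21$. By Fubini's theorem the integral of $\rho$ over the
  heavy arches is thus $O(\mu(J))$. By \eqref{defects} the same holds for
  the integral of $r\circ\psi$, which equals that of $r$.
\end{proof}

From now on we use constants
\[
  \delta_0\gg\lambda\gg\delta\gg1/K\gg\kappa\gg\alpha\gg\eta\gg\gamma
  \gg1/\sigma\gg1/C,
\]
each sufficiently small in terms of those before it, with $K$, $\sigma$ and
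$C$ integers. Constants implied by $O(\cdot)$ and $\Omega(\cdot)$ may
depend on $\lambda$, $\delta$ and $K$ only. Let $w=\sqrt\Phi$.

\begin{lemma}\label{cuts}
  The interval $I$ can be divided into \emph{pieces} by finitely many
  \emph{cuts} (possibly none) so that $w(x)\geq\frac\kappa3\dist(x,\partial P)$
  on each piece $P$, and so that each cut $z$ satisfies
  \begin{enumerate}
  \item[\textup{(1)}] $\Phi(z)\geq C/2$ and $|\Phi'(z)|\leq25\kappa w(z)$,
  \item[\textup{(2)}] $\Phi(z+x)\geq\Phi(z)+\Phi'(z)x-100\kappa^2x^2$ for
    $z+x\in I$, and
  \item[\textup{(3)}] both pieces adjacent to $z$ have length at least
    $w(z)/(3\kappa)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $L=w/\kappa$, and call $y\in I$ \emph{low} if $L(y)\leq L(x)+|x-y|$
  for all $x\in I$. An interior low point has
  $L(y)\leq\dist(y,\partial I)$, and hence $\Phi(y)\geq C$ by
  Lemma~\ref{potential}. Take a maximal set $Y$ of interior low points for
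  which the intervals $[y-L(y)/2,\,y+L(y)/2]$ are disjoint. For each
  $y\in Y$, cut at a point $z$ that minimizes
  $\Phi(z)+100\kappa^2(z-y)^2$. Then $|z-y|\leq L(y)/10$ and
  $0.9w(y)\leq w(z)\leq w(y)$, while $\Phi'(z)=-200\kappa^2(z-y)$. This
  gives (1)--(3).

  Given $x$, let $y'$ minimize $L(y')+|x-y'|$. Then $y'$ is low and
  $L(y')+|x-y'|\leq L(x)$. If $y'\in\partial I$ we are done. Otherwise some
  $y\in Y$ has $|y-y'|\leq(L(y)+L(y'))/2$. As $y$ is low, this implies
  $|y-y'|\leq2L(y')$. Thus $|x-y|\leq2L(x)$ and $L(y)\leq3L(x)$, so there
  is a cut within $3L(x)$ of $x$.
\end{proof}

Every piece has length at least $\sqrt C$. Slots and sums belong to the
piece containing their position or midpoint, with ties going to the right.
When working in one piece we translate it to $[0,m]$ and write
$\ell=\lambda m$. The words \emph{even} and \emph{odd} keep their original
meaning.

We next define a \emph{crossing plan} for each cut. Put the cut at $0$ and
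define $h$, $q_+$ and $q_-$ by
\[
  \Phi(0)=600h^2/K,\qquad q_++q_-=6h/K,\qquad q_+-q_-=\Phi'(0).
\]
By Lemma~\ref{cuts} we have $h\geq\sqrt C$ and $\Phi'(0)=O(\kappa h)$. In
particular $2.9h/K\leq q_\pm\leq3.1h/K$. Also, $h=O(\kappa m)$ for both
adjacent pieces. We describe the plan for the piece $[0,m]$ on the right;
the left side is symmetric.

Let $p$ be the least nonnegative multiple of $h$ such that $[p,p+h]$ has
$\tau$-mass at least $h/100$, or $p=\infty$ if there is none. For
$h\leq x\leq\min(3.1p,m)$, the mass of $[0,\min(x,p)]$ is at most $x/50$,
so
\begin{equation}\label{sparse}
  \Phi(x)\geq\Phi'(0)x+x^2-x^2/25-2(x-p)_+^2\geq x^2/30.
\end{equation}
Since $\Phi(m)\leq9\kappa^2m^2$, it follows that $3.1p<m$.

Select the parts in $[0,h]$ of the cell containing $0$, if any, and of the
cells number $1,\,K+1,\,2K+1,\dots$ among those lying entirely to the right
of $0$. Then select further mass from $[p,p+h]$, from left to right, until
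the total is $q_+$. Denote the selected part of $\tau$ by $\tau_+$. For a
selected midpoint in the $j$th cell involved, let the left endpoint be
uniform at a distance between $H+(j-1)K/10$ and $H+jK/10$ to the left of
$0$. The same $H$ is used on both sides of the cut. It is chosen so that
the mean of all these distances is $100h$; they then lie in $[99h,101h]$.

The profile $\Psi$ of the crossing plan satisfies $\Psi(0)=\Phi(0)$ and
$\Psi'(0)=\Phi'(0)$, and it vanishes beyond $2p+103h\leq0.7m$. On each side
of the cut, successive cells have successive disjoint ranges of left
endpoints, and likewise of right endpoints. So the endpoint density is at
most $40/K$.

A sum is \emph{crossing} if its whole cell is selected from one side of a
cut, \emph{ordinary} if no part of its cell is selected, and \emph{split}
otherwise. Each piece has $O(1)$ split sums. An ordinary sum is
\emph{inner} if its midpoint lies in $[2\ell,m-2\ell]$. The \emph{uniform
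  plan} of a piece has midpoint density $\alpha\tau$ on the cells of inner
sums and zero elsewhere, and $d$ is uniform between $0$ and the distance
from the midpoint to $\{0,m\}$.

\begin{lemma}\label{global-plan}
  Each piece has a \emph{residual plan}, with all its endpoints in that
  piece, such that the crossing, uniform and residual plans together have
  midpoint density $\tau$ and endpoint density $2$ on $I$.
\end{lemma}

\begin{proof}
  Consider a cut at $0$ and the piece $[0,m]$. We claim that each
  $x\in[0,m]$ satisfies
  \begin{equation}\label{room}
    \Psi(x)\leq\Phi(x)/4,\qquad\text{or}\qquad
    x\leq300h\ \text{ and }\ \Phi(x)-\Psi(x)\geq\kappa x^2.
  \end{equation}
  Write $\Phi-\Psi=F+G$, where $F(x)=\Phi(x)-\Phi(0)-\Phi'(0)x$. Then
  $F(x)\geq-100\kappa^2x^2$, and $G(x)=2\int_0^x(x-y)\tau_+(y)\,dy$ for
  $x\leq99h$. We may assume $x\leq2p+103h$, and there are three cases.

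  (a) Let $x\leq h$. Each initial segment of $[0,h]$ has at least a
  fraction $1/K$ of its mass selected. So $G(x)\geq(x^2-F(x))/K$, and
  $F(x)+G(x)\geq\kappa x^2$.

  (b) Let $h\leq x\leq3.1p$. Then
  $\Psi(x)\leq\Psi(0)+q_+x\leq604x^2/K\leq\Phi(x)/4$ by \eqref{sparse}.

  (c) Let $x\geq\max(h,3.1p)$. Then $p\leq93h$ and $p+h\leq x\leq300h$. As
  $\tau_+\leq2$, we have $G(p+h)\geq q_+^2/2\geq4h^2/K^2$. Beyond $p+h$ we
  have $G'\geq2q_+-(q_++q_-)=\Phi'(0)$. Hence
  $F(x)+G(x)\geq4h^2/K^2-O(\kappa h^2)\geq\kappa x^2$.

  This proves \eqref{room}. Subtract from $\Phi$ the profiles of the
  crossing plans at the ends of the piece. By \eqref{room} and
  Lemma~\ref{cuts}, what remains is at least
  $\kappa^2\dist(x,\{0,m\})^2/18$, and it vanishes with its derivative at
  $0$ and $m$. The uniform plan has endpoint density $O(\alpha)$, so its
  profile is $O(\alpha\dist(x,\{0,m\})^2)$ and can be subtracted as well.
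  The endpoint density used so far is at most
  $80/K+O(\alpha)\leq\delta_0$. Lemma~\ref{plan} supplies the rest.
\end{proof}

Before rounding we must take care of parity. List the sums piece by piece.
Within a piece, list the crossing sums of its left cut, the crossing sums
of its right cut, the ordinary sums, and the split sums, each class in
increasing order. Along this list give the even sums the \emph{types}
$0,1,0,1,\dots$, and do the same for the odd sums. Define the \emph{value}
of a slot $x$ to be $(1,0,x)$ if $x$ is even and $(0,1,x)$ if $x$ is odd.
For a sum $t$ let
\[
  \val(t)=\begin{cases}
    -(1,1,t)&\text{if $t$ is odd,}\\
    -(2,0,t)&\text{if $t$ is even of type $0$,}\\
    -(0,2,t)&\text{if $t$ is even of type $1$.}
  \end{cases}
\]
We extend $\val$ linearly to sets of elements and to real functions on
them. An edge is \emph{proper} if its value is $0$. Any other edge has an
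even sum and value $\pm\omega$, where $\omega=(2,-2,0)$ and the sign is
determined by the type. The members of $T$ add up to $n(n-1)$, so the
number of even sums has the parity of $n$. It follows that \emph{the set of
  all elements has value $0$}.

At each cut we \emph{withdraw} the $\sigma^3$ leftmost of its crossing sums
and call the others \emph{active}. This leaves room for an exact adjustment
at the end of the proof. The \emph{margin} of a piece consists of its slots
within $110h$ of the points $0$, $p$ and $2p$, measured from either end
that is a cut. A piece has $O(\kappa m)$ margin slots and non-ordinary
sums.

\begin{lemma}\label{weights}
  There are nonnegative edge weights, each $O(1/\sigma)$, with the
  following properties.
  \begin{enumerate}
  \item[\textup{(1)}] Each sum has load $1$, and each slot has load at most
    $1+O(\sigma^{-1/2})$. The slots of a piece have total load
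    $2m+O(\sigma^3)$.
  \item[\textup{(2)}] Each inner sum spreads weight $\alpha$ evenly over
    all its edges within its piece. All other weight is on proper edges.
  \item[\textup{(3)}] An edge of positive weight lies within one piece,
    unless its sum is active or both its slots are within $3\sigma^2$ of a
    cut.
  \item[\textup{(4)}] Non-ordinary sums use only margin slots. An active
    sum uses only slots within $2\sigma$ of its planned endpoints, and the
    parity of its left slot is its type.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Spread the weights $\alpha$ as in (2). The remaining weight of a sum $t$
  is distributed as follows. Draw a number $d$ from a law given below.
  Choose $x$ uniformly among the $\sigma$ integers in
  $[t/2-d-\sigma,\,t/2-d+\sigma)$ whose parity is the type of $t$. Then
  take a uniformly random edge with positions $x$ and $t-x$.

  An active sum takes its law from the crossing plan. For a withdrawn sum,
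  $d$ is uniform on $[0,\sigma^4]$. In each piece, pair off the ordinary
  even sums in increasing order, and likewise the ordinary odd sums. The
  members of a pair have opposite types. We call them \emph{twins} if they
  differ by at most $\sqrt\sigma$ and either both or neither are inner. Two
  twins both take the law of $d$ under the residual plan restricted to the
  union of their cells. However, if $t/2-d$ or $t/2+d$ falls outside
  $[2\sigma,m-2\sigma]$, then $d$ is redrawn uniformly from $[0,\sigma^2]$.
  All other sums take $d=0$.

  No midpoint is within $C/2$ of $\partial I$, and the withdrawn sums are
  at distance $\Omega(h)$ from their cut. So all positions used exist, and
  (2)--(4) hold. All but $O(\sigma^3)$ sums put as much load on a given
  piece as they do in Lemma~\ref{global-plan}, which gives the total load.

  It remains to bound the load at a position $x$, which its two slots share
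  equally. Only $O(\sqrt\sigma)$ sums with $d=0$ can reach $x$, and they
  contribute $O(\sigma^{-1/2})$. The withdrawn sums contribute
  $O(\sigma^3/\sigma^4)$. The redrawn weight is $O(\sigma)$ per piece and
  contributes $O(\sigma/\sigma^2)$.

  Of two twins, exactly one can have its left slot at $x$, and exactly one
  its right slot. The active sums on one side of a cut whose left endpoint
  can come within $\sigma$ of $x$ are consecutive in our list. Half of
  them, up to $O(1)$, have the parity of $x$ as their type, and for all but
  $O(1)$ of them that endpoint is always within $\sigma$ of $x$. Right
  endpoints are similar. Consequently the twins and the active sums
  contribute at most
  \[
    \frac1{2\sigma}\int\bigl(2-c_0(y)\bigr)\,dy+O(1/\sigma),
  \]
  where $c_0$ is the endpoint density of the uniform plan, and $y$ ranges
  over the points of the piece within $\sigma+\sqrt\sigma$ of $x$. On this
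  range $c_0$ varies by $O(\sigma/m)$. Finally, the weights $\alpha$
  contribute $c_0(x)+O(1/m)$. The total is at most $2+O(\sigma^{-1/2})$.
\end{proof}

In the next four lemmas we work in a fixed piece $[0,m]$. The first shows
that Landau's inequalities force $T$ to have density well above $1/3$ in
suitable places.

\begin{lemma}\label{window}
  For each $x\in[-\ell,m+\ell]$ there is an interval $Q$ of length $\ell$
  such that $Q-x\subset[10\ell,m-10\ell]$ and $Q$ contains at least
  $3\ell/8$ sums.
\end{lemma}

\begin{proof}
  Suppose that there are counterexamples with $\lambda\to0$,
  $\kappa\leq\lambda$ and $m\geq\lambda^{-2}$. Along a subsequence,
  $x/(2m)$ tends to some $a\in[0,\frac12]$, and $\Phi(mv)/m^2$ tends in
  $C^1[0,1]$ to a function $F(v)$. We have $F\geq0$ and $|F''|\leq2$, and
  $F=F'=0$ at $0$ and $1$. On $[a,b]$, where $b=a+\frac12$, we have
  $F''\geq2-4\cdot\frac38=\frac12$.

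  Let $y$ minimize $F$ on $[a,b]$. Since $(y-a)+(b-y)=a+(1-b)$, we may
  assume by symmetry that $y-a\geq a$ and $y>a$. Then $F'(y)\leq0$, so
  $F'(a)\leq-(y-a)/2$ and $F(a)\geq(y-a)^2/4$. In particular $a>0$, and
  \[
    F\bigl(\tfrac{3a}8\bigr)\geq\frac{a^2}4+\frac a2\cdot\frac{5a}8
    -\Bigl(\frac{5a}8\Bigr)^2=\frac{11a^2}{64}.
  \]
  This contradicts $F(v)\leq v^2$.
\end{proof}

A slot is \emph{usable} if it lies in $[\ell,m-\ell]$ and not in the
margin. Odd inner sums are usable. Even inner sums are usable provided that
the piece has at least $\delta m$ of them; there are then $\Omega(m)$ of
each type.

Translation acts linearly on values. Let $\Gamma$ be the group generated by
the values of slots. It has a basis consisting of $(0,0,2)$ and the values
of one even and one odd slot of the piece. We measure values by
$\|(a,b,c)\|=|a|+|b|+|c|/m$. For any set $F$ of at most $2\delta m$
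elements we have the following three facts.
\begin{enumerate}
\item[(F1)] Each slot in $[-\ell,m+\ell]$ lies in $\Omega(m)$ proper edges
  whose other two elements are usable and outside $F$.
\item[(F2)] Each inner sum lies in $\Omega(m)$ edges whose slots are
  usable, outside $F$, and of any prescribed parities compatible with the
  sum.
\item[(F3)] If $|F|\leq\delta m$, each $g\in\Gamma$ with
  $\|g\|\leq\alpha m$ is the value of a set of $O(1+\|g\|)$ usable elements
  outside $F$.
\end{enumerate}
Fact (F1) follows from Lemma~\ref{window}, since types alternate, and (F2)
is clear. For (F3), first get the first two coordinates right, using single
slots and proper edges with one slot deleted. Then correct the third
coordinate, using proper edges with one slot moved by an even amount of at
most $\ell/10$.

\begin{lemma}\label{exchange}
  Let $F$ be a set of at most $\delta m$ elements, and let $U$ and $U'$ be
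  multisets of usable slots outside $F$ with $\val(U)=\val(U')$.
  \begin{enumerate}
  \item[\textup{(1)}] If $U$ and $U'$ are disjoint sets of size at most
    $\alpha m$, then there is a set $A$ of $O(|U|)$ usable elements outside
    $F\cup U\cup U'$ such that $A\cup U$ and $A\cup U'$ are both matchable.
  \item[\textup{(2)}] Suppose that some edges are banned, at most
    $\delta m$ of them at each slot outside $F$. Then the formal difference
    $U-U'$ is a signed sum of $O(|U|)$ unbanned edges, all of whose
    elements are usable and outside $F$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In this proof implied constants depend on $\lambda$ only. We prove (1)
  first. An element is \emph{fresh} if it is usable, outside
  $F\cup U\cup U'$, and has not been chosen before. In the ranges we use,
  all but $O(\delta m)$ elements are fresh at any time.

  Cover $[\ell,m-\ell]$ by $O(1)$ subintervals $Z_1,Z_2,\dots$ of length
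  $4\ell$, with consecutive ones overlapping by at least $2\ell$. Let $Q_i$
  be the interval that Lemma~\ref{window} gives for the center of $Z_i$.
  Call $d\neq0$ \emph{$i$-popular} if $Q_i$ contains at least $\ell/40$
  pairs of sums $t$, $t+d$. Counting pairs shows that at least $\ell/25$
  positive integers are $i$-popular. Moreover, $1$ or $2$ is $i$-popular,
  since otherwise the gaps between the sums in $Q_i$ would add up to at
  least $9\ell/8-3-\ell/10>\ell$.

  Let $M\leq\ell$ be the largest $i$-popular number. The Cayley graph on
  $\ZZ_M$ given by the $i$-popular numbers has degree at least $M/30$, so
  its components have diameter at most $90$. Correcting by copies of
  $\pm M$, we see that each even $D$ with $|D|\leq\ell$ is a sum of $O(1)$
  $i$-popular numbers. Fix a shortest such representation for each $(i,D)$,
  using its negative for $(i,-D)$.

  A \emph{jump} with label $(i,D)$ is an arc between slots $x$ and $x+D$ in
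  $Z_i$, where $D$ is even and $|D|\leq\ell$. Pair the slots of $U$ with
  those of $U'$, respecting parity, and join each pair by a path of $O(1)$
  jumps through fresh slots. We now add cycles on fresh slots so that the
  labels $(i,D)$ and $(i,-D)$ become equally frequent. For each jump
  $(i,D)$ of the paths with $D\neq0$, add $2$-cycles with labels
  $(k,-D)$ and $(k-1,D)$, for $k=i,\dots,2$. The labels still unpaired have
  the form $(1,D_j)$, and $\sum D_j=0$. Order them so that all partial sums
  $E_j$ satisfy $|E_j|\leq\ell$. For each $j$ add a cycle with labels
  $(1,E_j)$, $(1,-D_j)$ and $(1,-E_{j-1})$, omitting zeros.

  Next replace each jump from $x$ to $x+D$, with label $(i,D)$, by a path
  of \emph{steps}. The steps are an $i$-popular number $d_0$, the terms of
  the representation of $D$, and $-d_0$. At least $\ell/25$ choices of
  $d_0$ put $x+d_0$ and $x+D+d_0$ in $Z_i$. We order the terms by stepping
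  towards the center of $Z_i$ whenever possible, and the path then stays in
  $Z_i$. Its interior positions are distinct because the representation is
  shortest. Each is $x+d_0$ plus one of $O(1)$ subset sums, so for some
  $d_0$ they all carry fresh slots.

  The steps can now be partitioned into couples $x\to x+d$ and $y+d\to y$
  in a common $Z_i$, where $d$ is $i$-popular. For each couple choose fresh
  sums $t$ and $t+d$ in $Q_i$, together with distinct fresh slots $x'=t-x$
  and $y'=t-y$. These four new elements are covered by either of the
  following pairs of edges:
  \[
    \{x,x',t\},\ \{y+d,y',t+d\}\qquad\text{or}\qquad
    \{x+d,x',t+d\},\ \{y,y',t\}.
  \]
  The first pair also covers the tails of the two steps, and the second
  covers their heads. Let $A$ consist of all elements chosen. Then the
  first pairs partition $A\cup U$ and the second pairs partition
  $A\cup U'$.

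  For (2) use the same construction, but allow elements to be reused. Each
  of the four edges of a couple passes through a fixed slot outside $F$, so
  the banned edges exclude only $O(\delta m)$ choices of $t$.
\end{proof}

\begin{lemma}\label{absorber}
  There is a set $A$ of $O(\eta m)$ usable elements, with $\val(A)=0$, that
  has the following property. Let $L$ be disjoint from $A$ and consist of
  inner sums and of slots in $[-\ell,m+\ell]$. If $|L|\leq\eta^3m$ and
  $\val(L)=0$, then $A\cup L$ is matchable.
\end{lemma}

\begin{proof}
  All sets chosen below are usable and pairwise disjoint, which is possible
  because their total size is $O(\eta m)$. Put each usable element into a
  set $W$ independently with probability $\eta$. By (F1), (F2) and
  Chernoff's bound we may assume that $|W|=O(\eta m)$, and that each
  possible member of $L$ lies in $\Omega(\eta^2m)$ proper edges whose other
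  two elements are in $W$. Using (F3), enlarge $W$ so that $\val(W)=0$.
  Given $L$, we can greedily cover it by disjoint edges of this kind. What
  is left of $W$ is a subset $W'$ of value $0$. We therefore need a set
  that absorbs every such $W'$.

  A single set $G$ of $O(\eta m)$ usable elements with value $0$ is easy to
  absorb. Complete each sum of $G$ to a proper edge using new slots, and
  let $U'$ be the set of these slots. Apply Lemma~\ref{exchange}(1) to $U'$
  and the slots of $G$, and add $U'$ to the resulting set. This gives a set
  $A_G$ of size $O(|G|)$ such that $A_G$ and $A_G\cup G$ are both
  matchable.

  It thus suffices to find a set $N$ and a family of subsets of $W\cup N$,
  called \emph{groups}, with the following properties. Each group has value
  $0$, the sizes of the groups add up to $O(\eta m)$, and each $W'\cup N$
  can be partitioned into groups. We can then let $A$ be the union of $W$,
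  $N$ and the sets $A_G$.

  A \emph{token} of value $g$ is a set of value $g$ and size $O(1)$, as
  given by (F3). It comes with a \emph{partner} of value $-g$, and the two
  together form a group. A token is \emph{issued} when its partner is used
  in some other group. Given $k$ tokens, of values $g$ and $-g$, we can add
  groups of total size $O(k)$ that \emph{cancel} any $j$ issued tokens of
  the first kind against any $j$ of the second. To do so, identify the two
  kinds with sources and sinks of the digraph in Theorem~\ref{tools}(b).
  Give each other vertex a token of value $g$ and its partner. For each
  arc, form a group from the set of value $g$ at its tail and the set of
  value $-g$ at its head. The arcs of $j$ disjoint paths then give the
  required groups. We now introduce tokens at three levels.

  First, there is a set $V\subset\Gamma$ of $O(\sqrt m)$ values of norm
  $O(1)$ such that the value of each $x\in W$ is a sum of two members of
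  $V$. Give $x$ two tokens with these values, and let $x$ and their
  partners form a group. Let $n_g$ be the number of these tokens that have
  value $g$.

  Second, let $J=\lfloor\log_2m\rfloor$. The \emph{small} values are
  $(0,0,2^j)$ for $1\leq j<J$. The three \emph{large} values are
  $(0,0,2^J)$ and the values of a fixed even and a fixed odd slot. For
  $g\in V$ and $2^i\leq n_g$, write $2^ig$ as a sum of distinct small
  values and $O(2^i)$ large values with signs. Create a group, consisting
  of partners, that issues $2^i$ tokens of value $-g$ and one token for
  each term of this sum. There are $k=O(\sqrt m\log m)$ such groups.

  Third, for each $1\leq j<J$ create $k$ \emph{carry} groups. Each issues
  two tokens of value $-(0,0,2^j)$ and one of value $(0,0,2^{j+1})$. Add
  cancelling groups for each $g\in V$ and, separately, for each small and
  each large value. Let $N$ be the union of all tokens and partners. The
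  total size of the groups is $O(|W|+\sqrt m\log^2m)=O(\eta m)$.

  Given $W'$, use the groups of its members. For each $g\in V$, the binary
  expansion of the number of issued tokens of value $g$ tells us which
  groups of the second level to use in order to cancel them. The small and
  large tokens now issued have total value $0$. So those of value $(0,0,2)$
  are even in number, and carries cancel them. The same then holds for
  $(0,0,4)$, and so on, with at most $2k$ tokens at each stage. The large
  values are linearly independent, so in the end their tokens cancel as
  well. Each token that was not issued is grouped with its partner.

  Finally, $A$ itself is matchable, so $\val(A)=j\omega$ with
  $j=O(\eta m)$. If $j\neq0$, then even sums are usable, and we add to $A$
  the elements of $|j|$ disjoint improper edges of the opposite sign.
  Adding edges does not affect the absorbing property.
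\end{proof}

By (F3), choose a set $B$ of $O(\gamma m)$ usable elements outside $A$
whose value is, up to $O(1)$, equal to $-\gamma$ times the value of all
slots of the piece. Add $O(\eta m)$ proper edges to $A$ so that the
\emph{reserve} $R=A\cup B$ has equally many even sums of the two types. Let
$\mathcal E$ be the set of edges that avoid $R$ and consist of an inner sum
and two slots of the piece. Our last lemma repairs the damage done to the
weights by removing $R$.

\begin{lemma}\label{correction}
  Let $0<\beta\leq1$. Let $b$ be a real function on the slots of the piece
  outside $R$, with $\val(b)=0$, $-\beta\leq b\leq2$ and
  $\sum|b|\leq\beta m$. Then there are weights on $\mathcal E$, lying
  between $-O(\beta/m)$ and $O(1/m)$, that give each such slot $x$ the load
  $b(x)$ and each sum the load $0$.
\end{lemma}

\begin{proof}
  For a real function $f$ on the elements, let $f(e)$ be its sum over the
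  edge $e$. By linear programming duality it suffices to prove that
  \begin{equation}\label{dual}
    \sum_xb(x)f(x)\leq O(1/m)\sum_{e\in\mathcal E}f(e)_+
    +O(\beta\Sigma/m),\quad\text{where }
    \Sigma=\sum_{e\in\mathcal E}|f(e)|.
  \end{equation}
  Ban the edges $e\in\mathcal E$ with $|f(e)|>6\Sigma/(\delta m)^2$. At
  most $\delta m/2$ slots lie in more than $\delta m$ banned edges. Let $F$
  consist of these slots and $R$. Suppose that $b'$ is a function on the
  usable slots outside $F$ with $\val(b')=0$. Then
  \begin{equation}\label{good-slots}
    \Bigl|\sum b'f\Bigr|=O\Bigl(\frac{\Sigma}{m^2}\sum|b'|\Bigr).
  \end{equation}
  For integral $b'$ this follows from Lemma~\ref{exchange}(2), and in
  general by scaling and approximation.

  Given a slot $x$, choose $e=\{x,y,t\}$ uniformly among the edges in (F1).
  Then choose $e'=\{x',y',t\}$ uniformly among the edges in (F2) with the
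  same parities as $e$. We have
  \[
    f(x)=f(e)-f(e')+\bigl(f(x')+f(y')-f(y)\bigr)
  \]
  and $\val(x)=\val(x')+\val(y')-\val(y)$. Multiply by $b(x)$, take
  expectations, and sum over $x$. A given edge through $x$ equals $e$ with
  probability $O(1/m)$. As $-\beta\leq b\leq2$, the first term is bounded
  as in \eqref{dual}. A given edge equals $e'$ with probability $O(1/m^2)$,
  so the second term is $O(\beta\Sigma/m)$. The third term is
  $O(\beta\Sigma/m)$ by \eqref{good-slots}.
\end{proof}

We can now assemble the matching.

\begin{proof}[Proof of Theorem~\ref{main}]
  Start with the weights of Lemma~\ref{weights} and write $\Lambda$ for
  their load on slots. We first modify them in each piece. Delete all
  weight from the sums in $R$. Any other edge of positive weight that meets
  $R$ contains a usable slot. By (3) and (4) of Lemma~\ref{weights} it lies
  within the piece and has an ordinary sum, and its midpoint is in
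  $[\ell/2,m-\ell/2]$. Spread its weight evenly over the $\Omega(m)$ edges
  in the piece that avoid $R$ and have the same sum and parities. Let
  $\Lambda'$ be the new load, and put
  \[
    b=\Lambda-\gamma-\Lambda'
  \]
  on the slots of the piece outside $R$. The total weight deleted or moved
  is $O(\eta m)$. Hence $-O(\eta)\leq b\leq3/2$ and $\sum|b|=O(\eta m)$.

  We claim that $\|\val(b)\|=O(\gamma\eta m)$. Spreading does not change
  the value of the load. Each even sum in $R$ had weight $\alpha/2+O(1/m)$
  on improper edges, and the two types are equally frequent in $R$. So,
  over all slots of the piece, $\val(\Lambda-\Lambda')$ is minus the value
  of the sums in $R$, up to $O(1)$. By Lemma~\ref{weights}(1) we have
  $\sum|\Lambda-1|=O(m/\sqrt\sigma)$. Leaving out the slots of $R$
  therefore changes this value to $-\val(R)+O(m/\sqrt\sigma)$. By the
  choice of $B$, the term $-\gamma$ contributes
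  $\val(R)+O(\gamma\eta m)$. This proves the claim.

  We can thus make $\val(b)=0$ by changing $b$ by $O(\gamma\eta)$ at each
  slot: add suitable constants on the even slots of the left third of the
  piece, on its odd slots, and on the even slots of the right third. Now
  add the weights given by Lemma~\ref{correction}, with $\beta=O(\eta)$.
  Each edge of $\mathcal E$ had weight at least $\alpha/(3m)$, so all
  weights stay nonnegative. The reserves now have load $0$, all other sums
  have load $1$, and all slots have load at most $1-\gamma/2$. In each
  piece the total load on the slots outside $R$ falls short of their number
  by $O(\gamma m)$.

  At each cut $z$ choose an odd integer $a=h^{1/3}+O(1)$. In the original
  coordinates, declare one slot \emph{spare} at each multiple of $a$ or
  $a+2$ in $(z,z+200h)$. Delete all weight on edges through spare slots.
  Any $2\sigma$ consecutive positions hold at most two spare slots, and a
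  piece holds $O(m^{2/3})$. So each sum loses $O(1/\sigma)$.

  Multiply the weights by $\sigma$ and round them by
  Theorem~\ref{tools}(c). In the resulting multihypergraph the sums outside
  the reserves have degree at least $\sigma-O(1)$, the slots have degree at
  most $(1-\gamma/2)\sigma+3$, and two elements lie in $O(1)$ edges. By
  Theorem~\ref{tools}(d) there is a set $\mathcal M$ of disjoint edges of
  positive weight that covers all these sums. Apart from $O(\sigma^2)$ sums
  near the cuts, the number of slots a sum uses in a given piece is the
  same for all its edges of positive weight. Hence $\mathcal M$ misses only
  $O(\gamma m)$ of the slots outside $R$ in each piece.

  Assign each slot covered by $\mathcal M$ to the piece of its sum, and
  every other element to its own piece. Fix a cut $z$, translate it to $0$,
  and let $(v_1,v_2,v_3)$ be the value of all elements assigned to pieces
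  left of $z$. The elements located left of $z$ contribute
  \[
    \bigl(\tfrac12\Phi'(0),\,\tfrac12\Phi'(0),\,-\Phi(0)\bigr)+O(1).
  \]
  Let $k=\sigma^3$. We must add the $q_--k+O(1)$ slots that active sums on
  the left take from the right, and subtract the $q_++O(1)$ slots that
  active sums on the right take from the left. In each of these two sets
  half the slots are even, up to $O(1)$, because types alternate. Their
  distances from $z$ add up to $\Psi(0)=\Phi(0)$, less the $k$ planned
  distances of the withdrawn sums, up to $O(\sigma h)$. Only $O(\sigma^2)$
  other slots change sides, all within $3\sigma^2$ of $z$. Since
  $q_+-q_-=\Phi'(0)$, we obtain
  \[
    -v_1=\tfrac k2+O(\sigma^2),\qquad-v_2=\tfrac k2+O(\sigma^2),\qquad
    98kh\leq-v_3\leq102kh.
  \]

  There is a set of spare slots with value $-(v_1,v_2,v_3)$. Indeed, its
  mean position $\bar x$ has to lie in $[97h,103h]$. Choose all its odd
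  slots, and all but two of its even slots, within $O(ka)$ of $\bar x$. The
  last two slots must have a prescribed even total, which is
  $2\bar x+O(k^2a)$. As $a$ and $a+2$ are coprime, we can take a multiple
  of $2a$ near $\bar x+h$ and a multiple of $2(a+2)$ near $\bar x-h$.
  Reassign this set to the piece on the left of $z$. It lies within $\ell$
  of that piece, since $h=O(\kappa m)$.

  Do this at every cut. The set of all elements has value $0$, so the
  elements assigned to each piece now have value $0$. Fix a piece, and let
  $L$ consist of the elements assigned to it that are neither in $A$ nor
  covered by $\mathcal M$. Then $|L|=O(\gamma m)$, and the sums in $L$
  belong to $B$. As $\val(A)=0$, the value of $L$ is minus that of the
  edges of $\mathcal M$ assigned to the piece. Thus $\val(L)=j\omega$,
  where $|j|\leq|L|$, and at least $|j|$ of those edges are improper with
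  the sign opposite to that of $j$. Improper edges of positive weight lie
  within the piece and have inner sums. Remove $|j|$ of them from
  $\mathcal M$ and add their elements to $L$.

  Now $\val(L)=0$ and $|L|\leq\eta^3m$, so $A\cup L$ is matchable by
  Lemma~\ref{absorber}. These sets, over all pieces, together with the
  remaining edges of $\mathcal M$ partition the set of all elements.
\end{proof}

\section{The number of binary X-rays}

Let $C$ be the constant of Theorem~\ref{main} and let $b=2C+1$. Any
$s\in S_n$ can be made $C$-strong by adding $b$ weak and $b$ strong
players. Define
\[
  \hat s=\bigl(\underbrace{C+1,\dots,C+1}_{b},\;s_0+b,\dots,s_{n-1}+b,\;
  \underbrace{n+3C,\dots,n+3C}_{b}\bigr).
\]
This sequence is nondecreasing and has total $\binom{n+2b}2$. For
$1\leq k\leq b$ its $k$th partial sum exceeds $\binom k2$ by
$k(2C+3-k)/2\geq C$. For $b\leq k\leq n+b$ the excess is at least $b$, and
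the last block is symmetric to the first. So $\hat s$ is a $C$-strong score
sequence.

\begin{corollary}\label{count}
  For $n\geq4C+2$ we have $|S_{n-4C-2}|\leq|X_n|\leq|S_n|$. In particular,
  \[
    |X_n|=\Theta\bigl(4^n/n^{5/2}\bigr).
  \]
\end{corollary}

\begin{proof}
  The map $s\mapsto\hat s$ is injective, and by Theorem~\ref{main} each
  $\hat s$ comes from a binary X-ray. The order of $|S_n|$ is given
  in~\cite{KP,WK}.
\end{proof}

\begin{corollary}\label{defect}
  For every $s\in S_n$ there is a permutation of $\{0,\dots,n-1\}$ whose
  X-ray contains at least $n-4C-2$ of the numbers $s_i+i$.
\end{corollary}

\begin{proof}
  Take the permutation matrix that Theorem~\ref{main} gives for $\hat s$.
  The row and column indices of the ones on its first $b$ occupied
  antidiagonals add up to $2\binom b2+b$. These ones therefore occupy all
  but at most $b$ of the first $b$ rows and first $b$ columns. The same
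  holds at the other end. Of the remaining $n$ ones, at least $n-2b$ thus
  lie in the central $n\times n$ submatrix, on different antidiagonals of
  the form $s_i+i$. Complete them to a permutation matrix in any way.
\end{proof}

We close by noting that Corollary~\ref{count} cannot be sharpened to
$|X_n|\sim|S_n|$ without proving all of Conjecture~\ref{conj}. Suppose that
$u\in S_k$ is a counterexample, and let $s\in S_{n-k}$. Then
$(u_0,\dots,u_{k-1},s_0+k,\dots,s_{n-k-1}+k)$ is a counterexample too,
because equality in the $k$th inequality forces the permutation matrix to
be block diagonal. A single counterexample would thus give
$|S_{n-k}|=\Theta(|S_n|)$ of them.

\end{document}
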